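\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\SA}{\mathbf{SA}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Dt}{\mathrm{Dtime}^{\mathrm{enu}}_{\TM}}
\newcommand{\e}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]

\newcounter{claimcount}[theorem]
\newcommand{\Claim}[1]{\par\medskip\refstepcounter{claimcount}\noindent\textsc{Claim \theclaimcount:} \textsl{#1}}
\newenvironment{claimproof}{\par\smallskip\noindent\emph{Proof:}}{\hfill$\Diamond$~{\scriptsize\texttt{Claim~\theclaimcount}}\par\medskip}

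\title{Realization of an effective subshift at the speed of its enumeration: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crumi\`ere, Sablik and Schraudner showed that a $d$-dimensional effective subshift with a periodic point is the projective subaction of a $(d+1)$-dimensional sofic subshift whose speed of convergence is equivalent to the time needed to enumerate the forbidden patterns. We give a short, self-contained proof in every dimension, with equality in place of equivalence. It uses no computation zones: following Kari, the tapes of the machine are stored as the mean value of a row. As a complement, we shorten their passage from sofic realizations to realizations of finite type.
\end{abstract}

\maketitle

\section*{Introduction}

Forbidding a list of patterns in the colorings of $\Z^d$ defines a subshift. It is of finite type (an SFT) when the list is finite, and effective when a Turing machine produces the list. Images of SFTs under letter-to-letter maps are called sofic. The $d$-dimensional rows of a sofic subshift of higher dimension form an effective subshift, its projective subaction. Hochman~\cite{Hochman} proved that every effective subshift arises in this way with two additional dimensions, and one is enough by~\cite{DRS,AS}. A recent proof through a general fixed-point construction is given in~\cite{CGPV}.

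Crumi\`ere, Sablik and Schraudner~\cite{CSS} made this realization quantitative (see also~\cite{SS}). Their speed of convergence measures how far from a row the local rules must be checked before all its patterns of size $k$ are correct. Their main upper bound, \cite[Theorem~5.1]{CSS}, says that a subshift with a periodic point has a realization whose speed is equivalent to the running time of the enumerating machine. The purpose of this article is to give a simpler proof of that theorem.

The usual difficulty is that local rules cannot force a single head to appear on an infinite row. One therefore runs infinitely many machines, gives each a growing zone, and brings the configuration to them. We avoid all three tasks by letting the whole row be the machine. Every cell knows the state, and the tapes are the mean value of the row. Every cell then learns each output symbol at once, so one bit per cell suffices to search for a forbidden pattern while it is being printed.

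The tools are known. The description of Turing machines by piecewise affine maps goes back to~\cite{Moore,KCG}. Computing such maps on row averages, with bounded carries and Beatty sequences, is the idea of Kari~\cite{Kari96,Kari07}, who used it for aperiodic tile sets and the domino problem. The search bit is a variant of bit-parallel string matching~\cite{BG}. Hiding the auxiliary rows behind a periodic point is taken from~\cite{CSS}, and a control sequence that is constant on rows also appears in~\cite{ABS}. Our contribution is to combine these so that the zones disappear and one row corresponds to exactly one step. None of these results is used without proof.

Section~\ref{sec:def} fixes the definitions and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:sft} is a complement on the other long construction of~\cite{CSS}, Theorem~4.1, which removes the factor map in the spirit of~\cite{PS,Guillon}. We reprove its existence statement. Its speed estimate needs a correction, and we prove a modified one.

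\section{Definitions}\label{sec:def}

\subsection{Subshifts}

Let $\A$ be a finite alphabet and let $\e_1,\e_2,\dots$ be the canonical basis vectors. For a set $F$ of finite patterns, $\T_F\subset\A^{\Z^d}$ is the subshift of configurations in which no translate of a pattern of $F$ appears. We write $\Lang_k(\Sigma)$ for the set of patterns of support $[0,k-1]^d$ appearing in a subshift $\Sigma$.

A \emph{periodic point} is a configuration with finite orbit. This orbit is an SFT: if $N$ is a period along every axis, allow only the patterns of support $[0,N]^d$ that appear in it.

\subsection{Speed of convergence}

The \emph{rows} of $\Z^{d+d'}$ are the sets $\Z^d\times\{t\}$ with $t\in\Z^{d'}$, and $\SA$ denotes restriction to the central row $t=0$. The \emph{$n$-strip} is $\Z^d\times[-n,n]^{d'}$. For a finite set $G$ of $(d+d')$-dimensional patterns over an alphabet $\B$, let $\T_G^n$ be the set of colorings of the $n$-strip in which no pattern of $G$ appears.

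\begin{definition}
Let $\pi:\B\to\A$ act letter by letter. The pair $(G,\pi)$ \emph{realizes} $\Sigma$ if $\SA(\pi(\T_G))=\Sigma$. Its \emph{speed of convergence} is
\[\varphi_{G,\pi}(k)=\min\left\{n\in\N:\Lang_k\big(\SA(\pi(\T^n_G))\big)=\Lang_k(\Sigma)\right\}.\]
\end{definition}

The minimum exists by compactness. As in~\cite{CSS}, $\varphi\prec\varphi'$ means that $\varphi(k)\le C\varphi'(k+C)$ for some constant $C$ and all $k$, and $\varphi\sim\varphi'$ means that $\varphi\prec\varphi'\prec\varphi$.

\subsection{Enumeration of patterns}\label{sec:enum}

We describe a pattern by a walk through it. An \emph{instruction} is a pair $(\alpha,v)$ with $\alpha\in\A\cup\{*\}$ and $v\in\{0,\pm\e_1,\dots,\pm\e_d\}$. It means ``read $\alpha$, then move by $v$'', where $*$ matches every letter. For a word $w$ of instructions and $x\in\A^{\Z^d}$, let $\End(w,x)$ be the set of sites where a successful reading of $w$ in $x$ can end. Formally, $\End(w,x)=\Z^d$ if $w$ is empty, and
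\begin{equation}\label{eq:end}
i+v\in\End\big(w(\alpha,v),x\big)\iff i\in\End(w,x)\text{ and }\alpha\in\{*,x_i\}.
\end{equation}
The pattern described by $w$ appears in $x$ if and only if $\End(w,x)\ne\emptyset$.

An \emph{enumerator} $\TM$ is a deterministic Turing machine with any finite number of tapes, started on blank tapes, which prints at each step an instruction or the separator $\$$. Printing $(*,0)$ amounts to printing nothing. We may assume that $\TM$ never halts and, after duplicating its initial state $q_0$, that it never returns to $q_0$. Let $F_n$ be the set of patterns whose description has been closed by a $\$$ during the first $n$ steps, and let $F=\bigcup_nF_n$. Following~\cite{CSS}, put
\[\Dt(k)=\min\left\{n\in\N:\Lang_k(\T_{F_n})=\Lang_k(\T_F)\right\}.\]

\begin{remark}
The machine of~\cite[Theorem~5.1]{CSS} writes the patterns one after another on its first tape, separated by $\$$. For $d\ge2$ no encoding is specified there; we take the usual one, a box listed line by line with separators and with $*$ outside the support. Such a machine becomes an enumerator if it pauses after each pattern to print a walk through it. For $d=1$ it prints $(\alpha,\e_1)$ for each letter $\alpha$. For $d\ge2$ the walk also returns to the beginning of each line, plane, and so on, using one unary counter per axis. Each pause is linear in the length of the listing, and the listings completed by time $t$ have total length at most $t$. So a pattern completed at time $t$ is printed at a time in $[t,Ct]$ for a constant $C$, and $\Dt$ is unchanged up to $\sim$.
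\end{remark}

\section{Realization by a sofic subshift at the speed of the enumeration}\label{sec:main}

\subsection{The previous construction}

The proof in~\cite{CSS} is written for $d=1$. It starts a machine in every cell of a marked line. A grid layer cuts the following lines into zones, which merge in pairs when the machines need space, and one computation of each pair is erased. A copy of the marked line slides past the zones, and the machines wait until each position has been compared with the patterns on their tapes. Below, equation~\eqref{eq:carry} replaces the grid, the space-time diagrams and the erasing, while equation~\eqref{eq:end} replaces the sliding and the waiting.

\subsection{Turing machines as affine maps}

Let $\TM$ have state set $Q$ and tape alphabet $\Gamma=\{0,\dots,g-1\}$, with blank $0$. Cut each tape just to the left of its head. This gives a fixed number $m$ of stacks. The \emph{control} of the machine is the pair $\theta=(q,a)\in Q\times\Gamma^m$ formed by the state and the top symbols. It determines the next state $\delta(\theta)$ and the printed symbol $o(\theta)$. It also determines, for each stack, a word of length $0$, $1$ or $2$ that replaces the top symbol.

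Put $\beta=2g$. To a stack $\gamma_0\gamma_1\gamma_2\dots$ with top $\gamma_0$ we give the value $s=\sum_{j\ge0}2\gamma_j\beta^{-j}$. Then
\[0\le s-2\gamma_0\le\frac{2g-2}{2g-1}<1.\]
Replacing $\gamma_0$ by a word $\gamma'_0\dots\gamma'_{\ell-1}$ changes the value to
\[\beta^{1-\ell}(s-2\gamma_0)+\sum_{j<\ell}2\gamma'_j\beta^{-j}.\]
So a step with control $\theta$ acts on the vector of values by an affine map $f_\theta:\R^m\to\R^m$. Its linear part $D_\theta$ is diagonal with entries in $\{\beta,1,\beta^{-1}\}$, and $f_\theta(\Z^m)\subset\beta^{-1}\Z^m$.

Let $\theta_t=(q_t,a_t)$ be the control and $s_t$ the vector of values after $t$ steps. We have
\begin{equation}\label{eq:run}
s_0=0,\qquad s_t\in2a_t+[0,1)^m,\qquad q_{t+1}=\delta(\theta_t),\qquad s_{t+1}=f_{\theta_t}(s_t).
\end{equation}
Let $w_t$ be the longest suffix without $\$$ of the output of the first $t$ steps. Then $F_n$ consists of the patterns described by the words $w_t$ with $t<n$ and $o(\theta_t)=\$$.

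\subsection{A construction without computation zones}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\Sigma=\T_F\subset\A^{\Z^d}$, where $F$ is produced by an enumerator $\TM$. Assume that $\Sigma$ has a periodic point or, more generally, contains a nonempty SFT $P$. Then $\Sigma$ has a realization $(G,\pi)$ in dimension $d+1$ such that
\[\SA(\pi(\T_G^n))=\T_{F_n}\quad\text{for all }n\in\N.\]
In particular $\varphi_{G,\pi}=\Dt$.
\end{theorem}

\begin{proof}
The symbol at $(i,t)\in\Z^d\times\Z$ has the following layers.
\begin{description}
\item[Control] An element of $(Q\times\Gamma^m)\cup\{\bot\}$.
\item[Memory] A vector $u(i,t)\in\{0,\dots,\beta-1\}^m$ and a carry $c(i,t)\in(\beta^{-1}\Z\cap[-\beta,\beta])^m$.
\item[Search] A letter $x(i,t)\in\A$ and a bit $b(i,t)$.
\item[Padding] A letter $y(i,t)\in\A$.
\end{description}
Two rules concern a single row.
\begin{description}
\item[Rule Row] The control is constant on the row, and $y(\cdot,t)\in P$. If the control is $(q,a)$, then $u(i,t)\in2a+\{0,1\}^m$ for all $i$.
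\item[Rule Init] If the state is $q_0$, the row is called \emph{initial}, and $u(i,t)=0$ and $b(i,t)=1$ for all $i$.
\end{description}
Two rules link row $t$ to row $t+1$ whenever row $t$ has a control $\theta\ne\bot$. They hold for all $i$.
\begin{description}
\item[Rule Step] Row $t+1$ has a control with state $\delta(\theta)$, and
\begin{equation}\label{eq:carry}
u(i,t+1)=f_\theta\big(u(i,t)\big)+c(i,t)-c(i+\e_1,t).
\end{equation}
\item[Rule Test] One has $x(i,t+1)=x(i,t)$. If $o(\theta)=(\alpha,v)$, then $b(i+v,t+1)=1$ exactly when $b(i,t)=1$ and $\alpha\in\{*,x(i,t)\}$. If $o(\theta)=\$$, then $b(i,t)=0$ and $b(i,t+1)=1$.
\end{description}
These rules are given by a finite set $G$ of forbidden patterns. For the first two we use patterns contained in one row. For the last two we use patterns of support $[-1,1]^d\times\{0,1\}$, so that in the $n$-strip they apply exactly for $-n\le t<n$. The map $\pi$ returns the letter $x$ if the state is $q_0$, and the letter $y$ otherwise.

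\Claim{If row $0$ of an element of $\T^n_G$ is initial, then row $t$ has control $\theta_t$ for $0\le t\le n$.}\label{cl:run}
\begin{claimproof}
Put $\mu_L(t)=\frac1L\sum_{j=0}^{L-1}u(j\e_1,t)$. We show by induction that row $t$ has state $q_t$ and that $\mu_L(t)\to s_t$ as $L\to\infty$. For $t=0$ this is Rule Init.

Assume it for $t$, and let $(q_t,a)$ be the control of row $t$. Rule Row gives $s_t\in2a+[0,1]^m$. These cubes are disjoint for distinct $a$, so $a=a_t$ by~\eqref{eq:run} and the control is $\theta_t$. If $t<n$, row $t+1$ therefore has state $q_{t+1}$. Averaging~\eqref{eq:carry} gives
\[\mu_L(t+1)=f_{\theta_t}\big(\mu_L(t)\big)+\frac{c(0,t)-c(L\e_1,t)}{L},\]
which tends to $f_{\theta_t}(s_t)=s_{t+1}$.
\end{claimproof}

\Claim{$\SA(\pi(\T^n_G))\subset\T_{F_n}$.}\label{cl:sound}
\begin{claimproof}
If row $0$ is not initial, its image lies in $P\subset\Sigma\subset\T_{F_n}$. Otherwise its image is $z=x(\cdot,0)$. By Claim~\ref{cl:run}, Rules Init and Test, and~\eqref{eq:end}, induction on $t$ shows that $x(\cdot,t)=z$ and that $b(\cdot,t)$ is the indicator function of $\End(w_t,z)$, for $0\le t\le n$. If $t<n$ and $o(\theta_t)=\$$, Rule Test says that this set is empty. Thus no pattern of $F_n$ appears in $z$.
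\end{claimproof}

\Claim{$\T_{F_n}\subset\SA(\pi(\T^n_G))$ and $\Sigma\subset\SA(\pi(\T_G))$.}\label{cl:complete}
\begin{claimproof}
Let $z\in\A^{\Z^d}$. Fill the padding of every row with a point of $P$. Give the rows $t<0$ the control $\bot$, with arbitrary memory and search layers. For $t\ge0$, give row $t$ the control $\theta_t$, put $x(\cdot,t)=z$, and let $b(\cdot,t)$ be the indicator function of $\End(w_t,z)$.

It remains to fill the memory for $t\geq0$. Write $i_1$ for the first coordinate of $i$, take integer parts coordinatewise, and let $\varepsilon_t(i)=i_1s_t-\lfloor i_1s_t\rfloor\in[0,1)^m$. Put
\begin{align*}
u(i,t)&=\lfloor(i_1+1)s_t\rfloor-\lfloor i_1s_t\rfloor=s_t+\varepsilon_t(i)-\varepsilon_t(i+\e_1),\\
c(i,t)&=\varepsilon_{t+1}(i)-D_{\theta_t}\varepsilon_t(i).
\end{align*}
Then $u(i,0)=0$, and $u(i,t)\in\lfloor s_t\rfloor+\{0,1\}^m=2a_t+\{0,1\}^m$. Equation~\eqref{eq:carry} is the difference of the two identities
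\begin{align*}
u(i,t+1)&=s_{t+1}+\varepsilon_{t+1}(i)-\varepsilon_{t+1}(i+\e_1),\\
f_{\theta_t}\big(u(i,t)\big)&=s_{t+1}+D_{\theta_t}\varepsilon_t(i)-D_{\theta_t}\varepsilon_t(i+\e_1).
\end{align*}
The carries belong to the alphabet. Indeed, their coordinates lie in $(-\beta,1)$, they vanish when $i_1=0$, and by~\eqref{eq:carry} their increments along $\e_1$ lie in $\beta^{-1}\Z^m$.

The central row of this configuration is mapped to $z$. All the rules hold, except possibly the requirement that $\End(w_t,z)$ be empty when $o(\theta_t)=\$$. This requirement is met for all $t<n$ if $z\in\T_{F_n}$, and for all $t$ if $z\in\Sigma$.
\end{claimproof}

Claims~\ref{cl:sound} and~\ref{cl:complete} give $\SA(\pi(\T_G^n))=\T_{F_n}$ and $\Sigma\subset\SA(\pi(\T_G))\subset\bigcap_n\T_{F_n}=\Sigma$. The definitions of $\varphi_{G,\pi}$ and $\Dt$ now coincide.
\end{proof}

With the remark of Section~\ref{sec:enum}, this proves~\cite[Theorem~5.1]{CSS} for every $d$, including both directions of the equivalence.

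\begin{example}
Take $g=2$. The stack $1000\dots$ has value $2$ and is stored along $\e_1$ as ${}^\infty2^\infty$. Pushing a $0$ gives the value $1/2$ and the line ${}^\infty(01)^\infty$. Pushing a $1$ then gives $2+1/8$ and the line ${}^\infty(22222223)^\infty$. The period grows with the stack, although no rule mentions it.
\end{example}

\section{Realization by projective subaction of an SFT}\label{sec:sft}

We now look for realizations with $\pi=\id$. As in~\cite[Theorem~4.1]{CSS}, the hidden layers are written into additional rows by switching locally between two configurations of $\Sigma$. There, five families of local rules synchronize and decode these rows. Here we only check that the coding is injective, and compactness provides the rules.

\begin{definition}
Fix boxes $V=[0,N]^d$ and $U=[0,N']^d$. For $z,\bar z\in\A^{\Z^d}$ and $S\subset\Z^d$, let $z^S$ be equal to $\bar z$ on $S+U$ and to $z$ elsewhere. A \emph{switch} of $\Sigma$ is a triple $(z,\bar z,M)$ such that $M+V=\Z^d$, $z_i\ne\bar z_i$ for all $i\in M$, and $z^S\in\Sigma$ for all $S\subset M$. We regard it as a configuration over $\A\times\A\times\{0,1\}$.
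\end{definition}

Condition $\mathcal H$ of~\cite{CSS} provides a nonempty effective subshift $\Sigma'\subset\Sigma$ in which every $z$ extends to a switch $(z,\bar z,M)$ of $\Sigma'$. Here the boxes $i+U$, $i\in M$, are understood to be disjoint, as in the figure accompanying that condition. The condition also asks that the points of $M$ be \emph{corners}: sites $i$ where $z$ and $\bar z$ differ, while they agree at every $i-\e_l$. Condition $\widetilde{\mathcal H}$ adds that $\bar z=\psi(z)$ for a block map $\psi$.

\begin{theorem}\label{thm:sft}
Let $(G_1,\pi_1)$ realize $\Sigma\subset\A^{\Z^d}$ and let $(G_2,\pi_2)$ realize a nonempty subshift $W$ of switches of $\Sigma$, both in dimension $d+d'$ with $d'\geq1$. Let $\varphi_1,\varphi_2$ be their speeds. Then $\Sigma$ has a realization $(G,\id)$ in dimension $d+d'$ such that, for some constant $C$ and all $k$,
\[\varphi_1(k)-C\le\varphi_{G,\id}(k)\le C\max\big(\varphi_1(k),\varphi_2(k+C)\big)+C.\]
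\end{theorem}

\begin{proof}
Let $X$, with alphabet $\B$, be the product of $\T_{G_1}$, $\T_{G_2}$ and a layer of $(2N'+1)^d$ colors. Distinct sites of a row must have different colors if their distance in the maximum norm is at most $2N'$. Coloring by residues modulo $2N'+1$ shows that this is possible.

A row $h$ of a point of $X$ determines a point $y\in\Sigma$ and a switch $(z,\bar z,M)$. For $\lambda\in\B^V$, let $S_\lambda$ be the set of $i\in M$ such that $h$ shows $\lambda$ on $i+V$. Put $K=|\B^V|+2$ and $R=2K+1$, and consider the list
\[\big(E_0(h),\dots,E_{R-1}(h)\big)=\big(\underbrace{z,\dots,z}_{K+1},\ z^M,\ y,\ (z^{S_\lambda})_{\lambda\in\B^V}\big).\]
Its entries belong to $\Sigma$, and each $E_p$ is a block map defined on all of $\B^{\Z^d}$.

Let $Z$ be obtained from $X$ by repeating each row $R$ times along $\e_{d+1}$ and numbering the copies by a \emph{phase} $0,\dots,R-1$. It is an SFT with the following rules. The phase increases by $1$ modulo $R$ along $\e_{d+1}$ and is constant along the other axes. The $\B$-letter is copied along $\e_{d+1}$ unless the phase is $R-1$. The forbidden patterns of $X$ are forbidden after dilating their supports by $R$ along $\e_{d+1}$.

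Let $\rho$ replace each row of phase $p$ and content $h$ by $E_p(h)$. Then $\SA(\rho(Z))=\Sigma$.

\Claim{$\rho$ is injective on $Z$.}
\begin{claimproof}
Read the rows of an image along $\e_{d+1}$. A row of phase $K+1$ is preceded by $K+1$ equal rows and differs from them, since $z^M\neq z$. No other row has this property. Indeed, among any $K+1$ consecutive rows one has its phase in $[0,K]$, and the first later row that differs from it has phase $K+1$. So the image determines the phases, and hence each list.

The points of $S_\lambda$ have the same color, so they are more than $2N'$ apart. The set $\Delta$ where $z$ and $z^{S_\lambda}$ differ satisfies $S_\lambda\subset\Delta\subset S_\lambda+U$. It follows that $S_\lambda=\{i\in\Delta:(i-U)\cap\Delta=\{i\}\}$. So the list determines all the $S_\lambda$, and these determine $h$ on $M+V=\Z^d$.
\end{claimproof}

By compactness the inverse $\eta:\rho(Z)\to Z$ is continuous. It commutes with the shifts, so it is a block map~\cite{Hedlund}. Let $\ell$ bound the radii of $\rho$ and $\eta$ and the diameters of the rules of $Z$, and put $r=2\ell$. Let $G$ be the set of patterns of support $[-r,r]^{d+d'}$ that do not appear in $\rho(Z)$.

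If $\xi\in\T_G^n$ with $n\ge r$, then $\eta(\xi)$ is defined on the $(n-r)$-strip, obeys the rules of $Z$ there, and is mapped back to $\xi$ by $\rho$. Indeed, each of these assertions is checked inside a window of $\xi$ of radius $r$, and that window appears in $\rho(Z)$. The same argument on the whole space gives $\T_G=\rho(Z)$, so $(G,\id)$ realizes $\Sigma$.

\Claim{$\varphi_{G,\id}(k)\le Rn+r$, where $n=\max(\varphi_1(k),\varphi_2(k+N'))$.}
\begin{claimproof}
Let $\xi\in\T_G^{Rn+r}$. Keeping every $R$-th row of $\eta(\xi)$ along $\e_{d+1}$, including the central one, gives a coloring of the $n$-strip that obeys the rules of $X$. Let $y$ and $(z,\bar z,M)$ be read from its central row. The central row of $\xi$ is $y$, or $z^S$ for some $S\subset M$. The patterns of size $k$ of $y$ lie in $\Lang_k(\Sigma)$ because $n\ge\varphi_1(k)$. A pattern of size $k$ of $z^S$ depends only on $z$, $\bar z$ and $S$ in a cube of side $k+N'$. On that cube $(z,\bar z,M)$ agrees with an element of $W$, so this pattern also lies in $\Lang_k(\Sigma)$.
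\end{claimproof}

For the lower bound, compactness gives $r'$ such that every cube of radius $r'$ obeying the rules of $Z$ agrees with a point of $Z$ on the concentric cube of radius $r+\ell$. Take an element of $\T_{G_1}^{n+r'}$, add the other two layers from any point of $X$, and repeat the rows so that the central one has phase $K+2$, the position of $y$ in the list. The image under $\rho$ avoids $G$ on the $n$-strip. Hence $\SA(\pi_1(\T_{G_1}^{n+r'}))\subset\SA(\T_G^n)$ for all $n$, and $\varphi_1\le\varphi_{G,\id}+r'$.
\end{proof}

Like~\cite{CSS}, the first point of the next corollary uses the general theorem of~\cite{DRS,AS}: every effective subshift of dimension $d$ has a realization $(G,\pi)$ in dimension $d+1$, and hence in every higher dimension.

\begin{corollary}\label{cor:H}
Let $\Sigma\subset\A^{\Z^d}$ be effective.
\begin{enumerate}
\item If $\Sigma$ has a switch, in particular under condition $\mathcal H$, then it is the projective subaction of an SFT in every dimension greater than $d$.
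\item Under condition $\widetilde{\mathcal H}$, with $M$ the set of all corners as in the proof in~\cite{CSS}, the bounds of Theorem~\ref{thm:sft} hold with $\varphi_2$ the speed of any realization of $\Sigma'$ in dimension $d+d'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $W$ be the set of all switches. The first two requirements on a switch are local. For each forbidden pattern of $\Sigma$, with support $D$, whether some $z^S$ shows it on $D$ is decided by inspecting the triple on $D-U$. So $W$ is an effective subshift, and both $\Sigma$ and $W$ have realizations.

(2) The map $z\mapsto(z,\psi(z),M)$ is a block map, of radius $\ell$ say. Let $W$ be the image of $\Sigma'$, and extend the local rule arbitrarily to all patterns. Recording its value row by row, in an extra layer of the realization of $\Sigma'$, realizes $W$ with speed at most $\varphi_2(k+2\ell)$.
\end{proof}

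\begin{remark}
The speed estimate differs from that of~\cite[Theorem~4.1]{CSS} in two ways. First, the equivalence $\varphi_{G,\id}\sim\max(\varphi_1,\varphi_2)$ stated there cannot hold in general. Take for $\Sigma$ a full shift and for $\Sigma'$ a non-sofic subshift satisfying $\widetilde{\mathcal H}$, such as $S'_\alpha$ in~\cite[Example~4.2]{CSS}. Every realization of $\Sigma$ has speed $0$, whereas a bounded $\varphi_2$ would make $\Sigma'$ sofic. Our bounds give the equivalence, up to additive constants, when $\varphi_2\prec\varphi_1$.

Second, the estimate is also stated there under $\mathcal H$ alone, for realizations of $\Sigma'$ whose image is constant in the additional directions. We do not prove this variant. Such a realization certifies $z$ and $\bar z$ separately, whereas our argument must certify their mixtures, which is why Theorem~\ref{thm:sft} uses the speed of $W$. Neither point affects Theorem~\ref{thm:main}.
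\end{remark}

\begin{example}
Let $\Sigma\subset\A^\Z$ be effective and contain a sofic subshift of positive entropy. A right-resolving presentation of the latter has two distinct cycles of equal length at some vertex. So $\Sigma$ contains all concatenations of two distinct words of equal length. Repeating each word periodically, and marking the first difference in each period, gives a periodic switch. Its orbit is an SFT, realized with speed $0$. Theorems~\ref{thm:main} and~\ref{thm:sft} then realize $\Sigma$ by a two-dimensional SFT with speed between $\Dt-C$ and $C\,\Dt+C$. This recovers Guillon's theorem~\cite{Guillon}, with a speed of convergence and without using the general realization theorem.
\end{example}

\end{document}
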